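# An energy proof of the Hölder theory for backward stochastic partial differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang and Wei proved that the Cauchy problem for a linear super-parabolic backward stochastic partial differential equation is well posed in Hölder spaces of functions whose values are square-integrable processes. We give a short, self-contained proof. The Schauder estimate comes from Itô's formula for a square and one weighted integration by parts on each dyadic frequency band. No heat potential, change of measure or spatial cutoff is used. The leading coefficient, which is deterministic in the original theorem, may be random.

*MSC:* 60H15, 35R60. *Keywords:* backward stochastic partial differential equation, Hölder space, Schauder estimate, energy inequality.

## 1. Introduction

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$, with augmented natural filtration $(\mathscr F_t)$. We study the backward stochastic partial differential equation (BSPDE)

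$$
\begin{cases}
-du=\big[a^{ij}\partial^2_{ij}u+b^i\partial_iu+cu+\sigma^lv_l+f\big]\,dt-v_l\,dW^l_t, &(t,x)\in[0,T)\times\mathbb R^n,\\
u(T,x)=\Phi(x), & x\in\mathbb R^n.
\end{cases}\tag{1.1}
$$

The unknown is the adapted pair $(u,v)$, and repeated indices are summed. Such equations extend the backward stochastic differential equations (BSDEs) of [3], and occur as adjoint equations in stochastic control.

The main theorem of Tang and Wei [7, Theorem 4.3] concerns coefficients that are $\alpha$-Hölder in $x$, with $a$ deterministic and uniformly elliptic. It asserts that (1.1) has a unique classical solution, and that

$$
\|u\|_{\alpha,\mathscr S^2}+\|u\|_{2+\alpha,\mathscr L^2}+\|v\|_{\alpha,\mathscr L^2}
\le C\big(\|\Phi\|_{1+\alpha,L^2}+\|f\|_{\alpha,\mathscr L^2}\big).\tag{1.2}
$$

The norms are recalled in Section 2. Their proof first represents the solution for space-invariant coefficients, using a Girsanov transformation, two families of auxiliary BSDEs and the heat potential. It then estimates the resulting singular integrals for $u$ and for $v$. Variable coefficients are reached by cutoff functions, Gronwall's inequality and the method of continuity. Ye, Li and Tang [9] later developed a Hölder theory for fractional BSPDEs.

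We prove the theorem of [7] without representing the solution. Itô's formula at a fixed $x$ shows that each frequency block of $u$ satisfies an *elliptic* inequality in the Hilbert space of square-integrable processes. We integrate this inequality against a slowly varying weight. A block is controlled by its gradient, with a constant that stays bounded as the weight is made flatter. The error caused by the weight can therefore be absorbed, and summing over the blocks gives the Schauder estimate. It makes no difference whether $a$ is random.

The tools have earlier sources. Trudinger [8] derived Schauder estimates by mollification, and Du and Liu [2] derived them from energy estimates for forward equations with random coefficients. We also follow [2] in removing the smoothing of the data by halving the Hölder exponent. Dyadic blocks, and energy estimates for them, are standard [1]. Hao, Wu and Zhang [5] treat variable coefficients directly on each block, through Duhamel's formula; see Zhao [10] for Banach-valued equations. The exponential weight in time is the usual one for BSDEs [3].

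The closest work in method is that of Li, Tang and Ye [6]. For more general BSPDEs with random coefficients on the torus, they prove Schauder estimates that are uniform in $(\omega,t)$. They assume essentially bounded data, a $C^{2+\alpha}$ terminal value and $C^{1+\alpha}$ coefficients of $v$, so their theorem does not contain (1.2). They too apply Itô's formula to frequency blocks with a polynomial weight. There it bounds $v$ in terms of $u$, while $u$ is estimated through a heat-kernel representation and existence comes from Sobolev theory. Our point is that, in the norms of (1.2), the energy inequality with a sufficiently flat weight is enough by itself.

Section 2 sets up the spaces, the energy inequality and the kernels. Section 3 contains two lemmas for space-invariant coefficients. Section 4 proves (1.2) and then the main result, Theorem 4.3. Only textbook analysis and Itô calculus are assumed.

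## 2. Preliminaries

### 2.1. Notation and Hölder spaces

Write $L^2=L^2(\Omega,\mathscr F_T,P)$. Let $\mathscr L^p$ be the space of progressively measurable processes in $L^p(dt\times dP)$, with values in a Euclidean space clear from the context. Let $\mathscr S^2$ be the space of continuous adapted processes with finite norm $(E\sup_t|h_t|^2)^{1/2}$.

Fix $\alpha\in(0,1)$. For a function $h$ from $\mathbb R^n$ to a Banach space $X$, put

$$
\|h\|_{m,X}=\sum_{|\gamma|\le m}\sup_x\|D^\gamma h(x)\|_X,\qquad
[h]_{\alpha,X}=\sup_{x\ne y}\frac{\|h(x)-h(y)\|_X}{|x-y|^\alpha},
$$

$$
\|h\|_{m+\alpha,X}=\|h\|_{m,X}+\sum_{|\gamma|=m}[D^\gamma h]_{\alpha,X}.
$$

Derivatives are strong and continuous. These norms define the Banach spaces $C^m(X)$ and $C^{m+\alpha}(X)$. The spaces of data and of solutions are

$$
\mathcal D^\alpha=C^{1+\alpha}(L^2)\times C^\alpha(\mathscr L^2),\qquad
\mathcal X^\alpha=C^{2+\alpha}(\mathscr L^2)\times C^\alpha(\mathscr L^2).
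$$

For a parameter $\beta\ge1$, we also equip $\mathscr L^2$ with the inner product

$$
\langle g,h\rangle=E\int_0^Te^{2\beta(t-T)}g_t\cdot h_t\,dt.
$$

Its norm satisfies $e^{-\beta T}\|h\|_{\mathscr L^2}\le\|h\|\le\|h\|_{\mathscr L^2}$.

**Convention.** When the space $X$ is omitted from a norm or seminorm, processes are measured in this weighted norm and terminal values in $L^2$. Constants $C$ depend only on $n,d,\alpha,T$ and the numbers $\lambda,\Lambda$ below. In particular, they do not depend on $\beta$.

### 2.2. Linear BSPDEs

**Assumption 2.1.** The coefficients $a,b,c,\sigma$ belong to $C^\alpha(\mathscr L^\infty)$, with norms at most $\Lambda$. The matrix $a$ is symmetric and, for each $x$, satisfies $\lambda I\le a(\cdot,x)\le\Lambda I$ almost everywhere, where $\lambda>0$.

These are the hypotheses of [7], except that $a$ may be random. Set

$$
L(u,v)=a^{ij}\partial^2_{ij}u+b^i\partial_iu+cu+\sigma^lv_l .
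$$

The product inequality $\|gh\|_\alpha\le\|g\|_{\alpha,\mathscr L^\infty}\|h\|_\alpha$ gives

$$
\|L(u,v)\|_\alpha\le C\big(\|u\|_{2+\alpha}+\|v\|_\alpha\big).\tag{2.1}
$$

**Definition 2.1** ([7]). Let $(\Phi,f)\in\mathcal D^\alpha$. A *classical solution* of (1.1) is a pair $(u,v)\in\mathcal X^\alpha$ with $u\in C^\alpha(\mathscr S^2)$ such that, for every $(t,x)$, almost surely,

$$
u(t,x)=\Phi(x)+\int_t^TF(s,x)\,ds-\int_t^Tv_l(s,x)\,dW^l_s,\qquad F:=L(u,v)+f .
$$

The following standard lemma contains all the probability that we use.

**Lemma 2.1.** *For $(\zeta,F)\in L^2\times\mathscr L^2$, there is a unique pair $(Y,Z)=:\mathcal B(\zeta,F)$ in $\mathscr S^2\times\mathscr L^2$ such that*

$$
Y_t=\zeta+\int_t^TF_s\,ds-\int_t^TZ_s\cdot dW_s,\qquad t\in[0,T].
$$

*The map $\mathcal B$ is linear and bounded, with a bound depending only on $T$. Moreover,*

$$
2\beta\|Y\|^2+\|Z\|^2\le\|\zeta\|^2+2\langle Y,F\rangle,\tag{2.2}
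$$

$$
\|Y\|^2+\|Z\|^2\le\|\zeta\|^2+\beta^{-1}\|F\|^2.\tag{2.3}
$$

*Proof.* By martingale representation, $\zeta+\int_0^TF\,ds=Y_0+\int_0^TZ\cdot dW$ for a unique constant $Y_0$ and a unique $Z\in\mathscr L^2$. The equation is then equivalent to $Y_t=Y_0-\int_0^tF\,ds+\int_0^tZ\cdot dW$. Boundedness follows from Itô's isometry and Doob's inequality.

Itô's formula for $e^{2\beta(t-T)}Y_t^2$ yields

$$
\|\zeta\|^2-e^{-2\beta T}Y_0^2=2\beta\|Y\|^2-2\langle Y,F\rangle+\|Z\|^2 .
$$

The stochastic integral has mean zero because $Y\in\mathscr S^2$ and $Z\in\mathscr L^2$. This proves (2.2). Since $2\langle Y,F\rangle\le\beta\|Y\|^2+\beta^{-1}\|F\|^2$ and $\beta\ge1$, (2.3) follows. ∎

Thus the classical solutions are exactly the pairs $(u,v)\in\mathcal X^\alpha$ satisfying

$$
(u,v)(x)=\mathcal B\big(\Phi(x),F(x)\big)\quad\text{for all }x,\qquad F=L(u,v)+f.\tag{2.4}
$$

Indeed, (2.4) gives each $u(x)$ a continuous version, and the boundedness of $\mathcal B$ gives

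$$
\|u\|_{\alpha,\mathscr S^2}\le C\big(\|\Phi\|_{\alpha,L^2}+\|F\|_{\alpha,\mathscr L^2}\big).\tag{2.5}
$$

Convolutions in $x$ are understood as Bochner integrals. They commute with $\mathcal B$, since it is a bounded linear map.

### 2.3. Estimates on the smoothing kernels

Fix a real, even Schwartz function $\chi$ whose Fourier transform equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. For any kernel $\phi$, write $\phi_\varepsilon=\varepsilon^{-n}\phi(\cdot/\varepsilon)$. Put $\psi=\chi-\chi_2$.

The transform $\hat\psi$ is supported in $\{1/2\le|\xi|\le2\}$. Hence all moments of $\psi$ vanish, including $\int\psi$. Also,

$$
\psi=k^j*\partial_j\psi,\qquad\text{where}\quad
\widehat{k^j}(\xi)=-\mathrm i\,\xi_j|\xi|^{-2}\big(\hat\chi(\xi/2)-\hat\chi(4\xi)\big).\tag{2.6}
$$

The components of $k=(k^1,\dots,k^n)$ are real Schwartz functions.

Let $h$ be Banach-valued and let $m,|\gamma|\le2$. From $\chi_\varepsilon*h(x)=\int\chi(y)h(x-\varepsilon y)\,dy$ and $\int\chi=1$, and by differentiating the kernel, we get

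$$
\begin{gathered}
\|\chi_\varepsilon*h\|_{m+\alpha}\le C\|h\|_{m+\alpha},\qquad
\|h-\chi_\varepsilon*h\|_m\le C\varepsilon^\alpha\|h\|_{m+\alpha},\\
\|D^\gamma(\chi_\varepsilon*h)\|_0\le C\varepsilon^{-|\gamma|}\|h\|_0 .
\end{gathered}\tag{2.7}
$$

For $h\in C^{2+\alpha}$, the last two bounds imply

$$
\|h\|_2\le C\varepsilon^\alpha\|h\|_{2+\alpha}+C\varepsilon^{-2}\|h\|_0,\qquad0<\varepsilon\le1,\tag{2.8}
$$

and, because $\psi_\varepsilon=\chi_\varepsilon-\chi_{2\varepsilon}$ telescopes,

$$
D^2h=\sum_{\varepsilon\in2^{\mathbb Z}}D^2(\psi_\varepsilon*h)\quad\text{uniformly on }\mathbb R^n.\tag{2.9}
$$

## 3. Space-invariant coefficients

### 3.1. An estimate on one frequency band

The next lemma takes the place of the heat potential estimates.

**Lemma 3.1.** *Let $A\in\mathscr L^\infty$ be a symmetric matrix process with $\lambda I\le A\le\Lambda I$. Let $w=\psi*q$ with $q\in C^0(\mathscr L^2)$. Suppose that, for some $K\ge0$,*

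$$
-\big\langle w(x),A^{ij}\partial^2_{ij}w(x)\big\rangle\le K^2+K(1+|x|)\|w(x)\|\qquad\text{for all }x.\tag{3.1}
$$

*Then $\|D^\gamma w(0)\|\le CK$ for $|\gamma|\le3$.*

*Proof.* The function $w$ and all its derivatives are bounded, and $w=k^j*\partial_jw$ by (2.6). For $\theta\in(0,1]$, set

$$
\rho(x)=(1+\theta|x|)^{-n-3},\qquad
N(h)^2=\int\rho(x)\|h(x)\|^2dx,\qquad
m_\theta^2=\int\rho(x)(1+|x|)^2dx<\infty .
$$

We have $\rho(x+y)\le(1+|y|)^{n+3}\rho(x)$. So translation by $y$ increases $N$ by a factor of at most $(1+|y|)^{(n+3)/2}$. Minkowski's inequality applied to $w=k^j*\partial_jw$ gives

$$
N(w)\le C_0N(\nabla w),\qquad C_0=\int|k(y)|(1+|y|)^{(n+3)/2}dy.\tag{3.2}
$$

The essential point is that $C_0$ does not depend on $\theta$.

Multiply (3.1) by $\rho$ and integrate in $x$. Since $\rho\in W^{1,1}(\mathbb R^n)$, integration by parts turns the left side into

$$
\int\rho\,\langle\partial_iw,A^{ij}\partial_jw\rangle\,dx+\int\partial_i\rho\,\langle w,A^{ij}\partial_jw\rangle\,dx .
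$$

Ellipticity, the bound $|\nabla\rho|\le(n+3)\theta\rho$ and the Cauchy–Schwarz inequality now give

$$
\lambda N(\nabla w)^2\le(n+3)\theta\Lambda\,N(w)N(\nabla w)+m_\theta^2K^2+m_\theta K\,N(w).
$$

Fix $\theta$ so that $(n+3)\theta\Lambda C_0\le\lambda/2$. By (3.2),

$$
\tfrac\lambda2N(\nabla w)^2\le m_\theta^2K^2+m_\theta C_0K\,N(\nabla w),
$$

and therefore $N(\nabla w)\le CK$. Finally, $D^\gamma w=D^\gamma k^j*\partial_jw$, so

$$
\|D^\gamma w(0)\|\le\Big(\int|D^\gamma k|^2\rho^{-1}dx\Big)^{1/2}N(\nabla w)\le CK.\qquad∎
$$

### 3.2. Existence for smoothed data

**Lemma 3.2.** *Let $L(u,v)=\Delta u$, $(\Phi,f)\in\mathcal D^\alpha$ and $\varepsilon>0$. Then (1.1) with data $(\chi_\varepsilon*\Phi,\chi_\varepsilon*f)$ has a classical solution.*

*Proof.* Let $\kappa=\Delta(\chi_{\varepsilon/2})$. Taking Fourier transforms shows that $\chi_\varepsilon*\kappa=\Delta(\chi_\varepsilon)$. By (2.3), the map

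$$
(p,q)\mapsto\mathcal B(\Phi,\kappa*p+f)
$$

is a contraction of $C^0(\mathscr L^2\times\mathscr L^2)$ in the weighted norm once $\beta>\|\kappa\|_{L^1}^2$. Let $(p,q)$ be its fixed point, and put $(u,v)=\chi_\varepsilon*(p,q)$. This pair has bounded derivatives of all orders, so it lies in $\mathcal X^\alpha$. Convolving the fixed-point equation with $\chi_\varepsilon$ gives

$$
(u,v)=\mathcal B(\chi_\varepsilon*\Phi,\ \Delta u+\chi_\varepsilon*f),
$$

which is (2.4). ∎

## 4. BSPDEs with space-variable coefficients

### 4.1. Hölder estimates

**Lemma 4.1.** *Let Assumption 2.1 hold, and let $(u,v)$ be a classical solution of (1.1). Then, for every $\beta\ge1$,*

$$
[D^2u]_\alpha\le CK,\qquad K:=\|\Phi\|_{1+\alpha}+\|f\|_\alpha+\|u\|_2+\|v\|_\alpha .
$$

*Proof.* We first show that

$$
\|D^\gamma(\psi_\varepsilon*u)\|_0\le CK\varepsilon^{2+\alpha-|\gamma|},\qquad\varepsilon>0,\quad|\gamma|\le3.\tag{4.1}
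$$

The hypotheses are invariant under translation, so it suffices to bound these derivatives at $x=0$.

Put $A=a(\cdot,0)$ and write $F=A^{ij}\partial^2_{ij}u+g$, where

$$
g=(a^{ij}-A^{ij})\partial^2_{ij}u+\big(b^i\partial_iu+cu+\sigma^lv_l+f\big).
$$

The first term has norm at most $C|x|^\alpha\|u\|_2$ at the point $x$. The second has $C^\alpha$ norm at most $CK$. Hence

$$
\|g(x)-g(0)\|\le CK|x|^\alpha\qquad\text{for all }x.\tag{4.2}
$$

For a function $h$, define the rescaled block

$$
\tilde h(x)=(\psi_\varepsilon*h)(\varepsilon x)=\int\psi(y)\,h(\varepsilon x-\varepsilon y)\,dy .
$$

The moments of $\psi$ vanish. Inside this integral we may therefore subtract $g(0)$ from $g$, and subtract from $\Phi$ its first-order Taylor polynomial at $\varepsilon x$. Using (4.2), we obtain

$$
\|\tilde g(x)\|\le CK\varepsilon^\alpha(1+|x|),\qquad\|\tilde\Phi(x)\|\le CK\varepsilon^{1+\alpha}.
$$

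Since $A$ does not depend on $x$, (2.4) gives

$$
(\tilde u,\tilde v)=\mathcal B\big(\tilde\Phi,\ \varepsilon^{-2}A^{ij}\partial^2_{ij}\tilde u+\tilde g\big).
$$

The left side of (2.2) is nonnegative. Hence, at every $x$,

$$
\begin{aligned}
-\langle\tilde u,A^{ij}\partial^2_{ij}\tilde u\rangle
&\le\tfrac12\varepsilon^2\|\tilde\Phi\|^2+\varepsilon^2\|\tilde g\|\,\|\tilde u\|\\
&\le(CK\varepsilon^{2+\alpha})^2+CK\varepsilon^{2+\alpha}(1+|x|)\|\tilde u\| .
\end{aligned}
$$

Lemma 3.1 applies to $\tilde u=\psi*\big(u(\varepsilon\,\cdot)\big)$ and gives $\|D^\gamma\tilde u(0)\|\le CK\varepsilon^{2+\alpha}$. As $D^\gamma\tilde u(0)=\varepsilon^{|\gamma|}D^\gamma(\psi_\varepsilon*u)(0)$, this proves (4.1).

Now let $r=|x-y|>0$. In the dyadic sum (2.9), use (4.1) with $|\gamma|=2$ when $\varepsilon\le r$, and with $|\gamma|=3$ when $\varepsilon>r$:

$$
\|D^2u(x)-D^2u(y)\|\le CK\Big(\sum_{\varepsilon\le r}\varepsilon^\alpha+r\sum_{\varepsilon>r}\varepsilon^{\alpha-1}\Big)\le CKr^\alpha.\qquad∎
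$$

**Theorem 4.2.** *Under Assumption 2.1, every classical solution of (1.1) satisfies (1.2), with $C=C(\lambda,\Lambda,\alpha,n,d,T)$.*

*Proof.* Put $U=\|u\|_{2+\alpha}+\|v\|_\alpha$ and $M=\|\Phi\|_{1+\alpha}+\|f\|_\alpha$. Both are finite. Combine Lemma 4.1 with (2.8), taking $\varepsilon$ small and independent of $\beta$. This gives

$$
U\le C\big(M+\|u\|_0+\|v\|_\alpha\big).
$$

Next apply (2.3) to (2.4) at one point, and to the difference of (2.4) at two points. Together with (2.1), this gives

$$
\|u\|_0+\|v\|_\alpha\le2\big(\|\Phi\|_\alpha+\beta^{-1/2}\|F\|_\alpha\big)\le CM+C\beta^{-1/2}U .
$$

Thus $U\le CM+C\beta^{-1/2}U$. Fix $\beta$ so that $C\beta^{-1/2}\le1/2$; then $U\le2CM$. Returning to the unweighted norms costs a factor $e^{\beta T}$. The remaining term $\|u\|_{\alpha,\mathscr S^2}$ is bounded by (2.5) and (2.1). ∎

### 4.2. Existence and uniqueness

**Theorem 4.3.** *Let Assumption 2.1 hold, and let $\Phi\in C^{1+\alpha}(L^2)$ and $f\in C^\alpha(\mathscr L^2)$. Then (1.1) has exactly one classical solution*

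$$
(u,v)\in\big(C^\alpha(\mathscr S^2)\cap C^{2+\alpha}(\mathscr L^2)\big)\times C^\alpha(\mathscr L^2).
$$

*It satisfies (1.2) with $C=C(\lambda,\Lambda,\alpha,n,d,T)$.*

*Proof.* Theorem 4.2 gives the estimate and, by linearity, uniqueness. It remains to prove existence.

*Step 1: the case $L(u,v)=\Delta u$.* Let $(u^\varepsilon,v^\varepsilon)$ be the solutions given by Lemma 3.2. By (2.7), their data are bounded in $\mathcal D^\alpha$. By (2.7) and the inequality $[h]_{\alpha/2}^2\le2\|h\|_0[h]_\alpha$, these data converge to $(\Phi,f)$ in $\mathcal D^{\alpha/2}$ as $\varepsilon\to0$.

Theorem 4.2, used with the exponents $\alpha$ and $\alpha/2$, shows that $(u^\varepsilon,v^\varepsilon)$ is bounded in $\mathcal X^\alpha$ and Cauchy in $\mathcal X^{\alpha/2}$. Its limit lies in $\mathcal X^\alpha$, because Hölder bounds pass to pointwise limits. The limit satisfies (2.4) by the continuity of $\mathcal B$.

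*Step 2: the general case.* We use the method of continuity [4, Section 5.2]. The operators

$$
L_\tau(u,v)=(1-\tau)\Delta u+\tau L(u,v),\qquad\tau\in[0,1],
$$

all satisfy Assumption 2.1 with the constants $\min(\lambda,1)$ and $\Lambda+n$.

Suppose that the problem for $L_s$ is solvable for all data. By Theorem 4.2, its solution map $R_s:\mathcal D^\alpha\to\mathcal X^\alpha$ is linear, with a bound independent of $s$. The problem for $L_\tau$ is equivalent to

$$
(u,v)=R_s\Big(\Phi,\ f+(\tau-s)\big(L(u,v)-\Delta u\big)\Big).
$$

By (2.1), the right side is a contraction of $\mathcal X^\alpha$ whenever $|\tau-s|\le\delta$, where $\delta>0$ does not depend on $s$. Step 1 gives solvability at $s=0$, and finitely many steps reach $\tau=1$. ∎

For deterministic $a$, this is [7, Theorem 4.3].

**Remark 4.1.** We do not treat the semi-linear application [7, Theorem 5.1]. As printed, it needs a further hypothesis on the regularity in $x$ of the nonlinearity. For example, take $n=1$, $a=1$, $\Phi=1$ and the nonlinearity $\mathbf 1_{\{x>0\}}u$, which satisfies [7, Assumption 5.1]. For a classical solution, the equation would make $x\mapsto\mathbf 1_{\{x>0\}}\int_t^Tu(s,x)\,ds$ continuous in $L^2$. Then $\int_t^Tu(s,0)\,ds=0$ for every $t$, which contradicts path continuity and $u(T,0)=1$.
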